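\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theor}{Theorem}[section]
\newtheorem{prop}[theor]{Proposition}
\newtheorem{lemma}[theor]{Lemma}
\newcommand{\Id}{\operatorname{Id}}
\newcommand{\e}{\varepsilon}
\newcommand{\bT}{\mathbb T}
\newcommand{\bN}{\mathbb N}
\newcommand{\bZ}{\mathbb Z}
\newcommand{\bC}{\mathbb C}
\newcommand{\bE}{\mathbb E}
\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\cD}{\mathcal D}
\newcommand{\cE}{\mathcal E}
\newcommand{\cF}{\mathcal F}
\newcommand{\cG}{\mathcal G}
\newcommand{\fB}{\mathfrak B}
\newcommand{\fM}{\mathfrak M}
\newcommand{\fU}{\mathfrak U}

\begin{document}
\title{$\ell^\infty(H^p)$ is Primary for Every $p>0$}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $0<p<1$. We show that whenever $T$ is a bounded operator on
$\ell^\infty(H^p(\bT))$, one of $T$ and $\Id-T$ factors the identity.
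Together with theorems of Bourgain, Wark and M\"uller, this makes
$\ell^\infty(H^p(\bT))$ primary in the whole range $0<p\le\infty$.

For $p<1$ we also show that the factorization constant is unbounded
on a bounded set of projections, and that $H^p(\bT)$ itself is not primary.
\end{abstract}

\tableofcontents

\section{Introduction}

Let $0<p\le\infty$ and let $T$ be a bounded operator on
$\ell^\infty(H^p(\bT))$. We ask for bounded operators $E$ and $P$ on this
space such that
\begin{equation}\label{fact}
\Id=PHE,\qquad\text{where } H=T \text{ or } H=\Id-T.
\end{equation}
If they exist for every $T$, the space is primary: in every decomposition
into two complemented subspaces, one summand is isomorphic to the whole.
The case $p=\infty$ is due to J.~Bourgain \cite{Bo}, the range
$1<p<\infty$ to H.~M.~Wark \cite{Wa}, and the case $p=1$ is the main
theorem of P.~F.~X.~M\"uller's paper \cite{Mu3}. Here we prove
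\eqref{fact} for all remaining exponents, $0<p<1$
(Theorem~\ref{main}).

Two routes to \eqref{fact} are known for Banach spaces.
\begin{enumerate}
\item \emph{Localization.} Following \cite{Bo}, one reduces to a finite
dimensional statement. It says that, for $N$ large, the identity of $H^p_n$
factors through any given operator $T$ on $H^p_N$ or through $\Id-T$, with a
constant independent of $n$ and $T$. This is proved by restriction to a subset of a
basis \cite{Bo,BT,Wa} or by block bases of the Haar system
\cite{Mu1,Mu3}. R.~Lechner \cite{Le1,Le2} and T.~Speckhofer \cite{Sp} have
extended the second method to mixed norm and Haar system Hardy spaces and
improved the bounds for $N$.
\item \emph{Transfer from the summand.} One first proves \eqref{fact} on a
space $X$, with a uniform constant, and then passes to $\ell^\infty(X)$.
Lechner and Speckhofer \cite{LS} treat a large class of spaces $X$
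containing $H^1$. A.~Acuaviva \cite{Ac} carries out the transfer for all
Banach spaces $X$ of finite cotype.
\end{enumerate}
For $1\le p<\infty$ both routes give $\|E\|\cdot\|P\|\le C_p$.

For $p<1$ both routes are closed. We show in Section~4 that the finite
dimensional statement in (1) is false and that $H^p(\bT)$ is not primary.
We also show that \eqref{fact} holds with no uniform constant, even on a
bounded set of projections (Theorem~\ref{sharp}). In the terminology of
\cite{AK}, the outcome for $0<p<\infty$ is this:
\emph{$\ell^\infty(H^p(\bT))$ always has the primary factorization property,
and it has the uniform one if and only if $p\ge1$.}

Averaging projections onto block bases are not uniformly bounded when $p<1$.
For example, the orthogonal projection onto the sum of the Haar functions of
level $n$ has norm at least $2^{n(1/p-1)}$. We therefore work by
restriction. We rescale an operator on dyadic $H^p$ to smaller and smaller
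intervals and pass to a minimal set of limit operators. These limits have
two properties which the original operator may lack. They are bounded on
$L^2$, and they act almost locally on the atoms of a collection of intervals
with bounded gaps. This lets us carry the paving theorem of Marcus, Spielman
and Srivastava \cite{MSS} from $L^2$ to $H^p$. In Hilbert space, paving was
linked to minimal systems and syndetic sets by W.~Lawton \cite{La} and
V.~Paulsen \cite{Pa}.

The negative results start from the large coefficient technique of Kalton,
Ler\'anoz and Wojtaszczyk \cite{KLW,Wo2}. They concern subspaces spanned by
full levels of the Haar system, which were studied by K.~Smela \cite{Sm}.
The statement about $H^p$ itself is a by-product and is close to those
papers. The additional work in Section~4 is needed for the
$\ell^\infty$-sum.

\section{Notation and Preliminaries}

Scalars are complex and $0<p\le1$. The letter $C$ denotes constants
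depending only on $p$.

\paragraph{Dyadic Intervals.}
Let $\cD$ be the collection of dyadic subintervals of $[0,1)$. The level
$\ell(I)$ is defined by $|I|=2^{-\ell(I)}$, and
$\cD_n=\{I:\ell(I)\le n\}$. For $I,J\in\cD$ we write $IJ$ for the image of
$J$ under the increasing affine map of $[0,1)$ onto $I$. This product is
associative, and $|IJ|=|I||J|$. We put $I\cA=\{IJ:J\in\cA\}$.

\paragraph{Dyadic $H^p$.}
Let $(h_I)$ be the $L^\infty$-normalized Haar system. For a formal series
$f=\sum a_Ih_I$ put
$$
S(f)=\Big(\sum|a_I|^21_I\Big)^{1/2},\qquad
\|f\|=\|S(f)\|_{L^p},\qquad \|f\|_2=\|S(f)\|_{L^2}.
$$
The space $H^p$ consists of the series with $\|f\|<\infty$. It is complete,
$\|\cdot\|^p$ is subadditive, and finite sums are dense. The space
$H^p(\bT)$ is isomorphic to $H^p$, by B.~Maurey \cite{Ma2} for $p=1$ and by
P.~Wojtaszczyk \cite{Wo1} for $p<1$.

We put $e_I=|I|^{-1/p}h_I$. These vectors and their coefficient functionals
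$e_I^*$ have norm one. For $\cA\subseteq\cD$ let $P_\cA$ be the contractive
projection that keeps the terms indexed by $\cA$, and let $H^p[\cA]$ be its
range. We abbreviate $P_I=P_{I\cD}$ and $H^p_n=H^p[\cD_n]$. The map
$W_I:e_J\mapsto e_{IJ}$ is an isometry of $H^p$ onto $H^p[I\cD]$, and
$\|W_If\|_2=|I|^{1/2-1/p}\|f\|_2$. H\"older's inequality gives
\begin{equation}\label{holder}
\|P_If\|\le|I|^{1/p-1/2}\|P_If\|_2 .
\end{equation}
For finite $\cF\subseteq\cD$, summing a geometric series gives
\begin{equation}\label{count}
\Big\|\sum_{I\in\cF}e_I\Big\|^p\ge\int\max_{I\in\cF}\frac{1_I}{|I|}
\ge\frac12\int\sum_{I\in\cF}\frac{1_I}{|I|}=\frac{\#\cF}2 .
\end{equation}

\paragraph{Random Signs.}
The number $S(f)(t)$ is the norm of the vector
$(a_I1_I(t))_I\in\ell^2(\cD)$, which depends linearly on $f$. Let $r_j$ be
independent random signs. For finitely many $f_j\in H^p$, the
Khintchine--Kahane inequality in Hilbert space yields
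\begin{equation}\label{khin}
\frac1C\int\Big(\sum S(f_j)^2\Big)^{p/2}
\le\bE\Big\|\sum r_jf_j\Big\|^p
\le\int\Big(\sum S(f_j)^2\Big)^{p/2}.
\end{equation}
With the reverse Minkowski inequality in $L^{p/2}$ we obtain
\begin{equation}\label{cotype}
\Big(\sum\|f_j\|^2\Big)^{p/2}\le C\,\bE\Big\|\sum r_jf_j\Big\|^p .
\end{equation}

\paragraph{Atoms.}
An \emph{atom on $Q\in\cD$} is a finite Haar sum $b=P_Qb$ with
$\|b\|_2\le|Q|^{1/2-1/p}$. By \eqref{holder}, $\|b\|\le1$. If $b$ is an atom
on $Q$, then $W_Ib$ is an atom on $IQ$. We need the following standard form
of the atomic decomposition; compare \cite{FJ} and \cite[Chapter 1]{Mu2}.

\begin{lemma}\label{atoms}
Let $f=\sum_{I\in\cF}a_Ih_I$ with $\cF$ finite. Let $B_I\subseteq I$ be
measurable with $|B_I|\ge\delta|I|$, where $0<\delta\le1$, and put
$G=(\sum|a_I|^21_{B_I})^{1/2}$. There is a partition $(\cF_j)$ of $\cF$ such
that $P_{\cF_j}f=c_jb_j$, where $c_j\ge0$, $b_j$ is an atom on an interval
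$Q_j\in\cF_j$, and
$$
\|f\|^p\le\sum c_j^p\le C\delta^{-2}\int G^p .
$$
\end{lemma}

\begin{proof}
We may assume that all $a_I\ne0$. Put $\Omega_k=\{G>2^k\}$ for $k\in\bZ$.
Let $k(I)$ be the largest $k$ with $|B_I\cap\Omega_k|>|B_I|/2$. For each $k$
and each maximal interval $Q$ of $\{I:k(I)=k\}$, form the group
$\{I\subseteq Q:k(I)=k\}$. Summing over this group,
$$
\sum|a_I|^2|I|\le\frac2\delta\int_{Q\setminus\Omega_{k+1}}G^2
\le\frac2\delta\,4^{k+1}|Q|.
$$
The corresponding part of $f$ is therefore $c$ times an atom on $Q$, with
$c^p\le C\delta^{-p/2}2^{kp}|Q|$. For fixed $k$ the intervals $Q$ are
disjoint and satisfy $|Q|\le2\delta^{-1}|Q\cap\Omega_k|$. Finally,
$\sum_k2^{kp}|\Omega_k|\le C\int G^p$.
\end{proof}

\paragraph{The Space $Z$.}
Put $Z=\ell^\infty(H^p)$. For $\Lambda\subseteq\bN$ let $\Pi_\Lambda$ be the
projection of $Z$ onto the coordinates in $\Lambda$. We have
$Z\cong\ell^\infty(Z)$, and Pe{\l}czy\'nski's decomposition method does not
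use convexity. Hence a complemented subspace of $Z$ that contains a
complemented copy of $Z$ is isomorphic to $Z$. In particular,
\begin{equation}\label{sum}
\Big(\sum_{n\ge1}H^p_n\Big)_\infty\cong Z .
\end{equation}
Indeed, the left side is complemented in $Z$. For the other direction, split
$\bN$ into infinite sets $\Lambda_m$, $m\in\bN$. Send $x\in Z$ to the sequence
whose $n$-th term is $P_{\cD_n}x_m$ for $n\in\Lambda_m$. Coefficientwise
limits along a free ultrafilter on each $\Lambda_m$ define a contractive
left inverse of this map.

\paragraph{Syndetic Collections.}
For $\cA\subseteq\cD$ let $\cA^{(k)}$ consist of the intervals $I$ that
contain some $J\in\cA$ with $|J|\ge2^{-k}|I|$. We call $\cA$
\emph{syndetic} if $\cA^{(k)}=\cD$ for some $k$. We call it
\emph{piecewise syndetic} if there is $k$ such that for every $n$ some
$I\cD_n$ is contained in $\cA^{(k)}$. The first part of the next lemma is
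the tree form of a lemma of T.~C.~Brown \cite{Br}.

\begin{lemma}\label{synd}
Let $\cA$ be piecewise syndetic.
\begin{enumerate}
\item Every finite partition of $\cA$ has a piecewise syndetic member.
\item There are $K<\infty$ and finite collections $\cF_n\subseteq\cA$ such
that $H^p[\cF_n]$ is $K$-isomorphic to $H^p_n$ for every $n$.
\end{enumerate}
\end{lemma}

\begin{proof}
Fix $k$ and intervals $I_n$ with $I_n\cD_n\subseteq\cA^{(k)}$.

(1) It suffices to treat $\cA=\cA_1\cup\cA_2$. If $\cA_1$ is not piecewise
syndetic, there is $m$ such that no $J\cD_m$ lies in $\cA_1^{(k)}$. For
$J\in I_{n+m}\cD_n$ the collection $J\cD_m$ must then meet $\cA_2^{(k)}$.
Thus $I_{n+m}\cD_n\subseteq\cA_2^{(k+m)}$ for all $n$.

(2) Choose distinct dyadic subintervals $Q_0,\dots,Q_k$ of $I_{n+k}$ of
length $2^{-k}|I_{n+k}|$. For $J\in\cD_n$ with
$\ell(J)\equiv i \pmod{k+1}$, choose a dyadic $B_J\subseteq J$ with
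$$
|B_J|\ge2^{-k}|J|\qquad\text{and}\qquad\sigma(J):=Q_iB_J\in\cA .
$$
The interval $\sigma(J)$ determines $i$ and $B_J$, and these determine $J$.
So $\sigma$ is injective. Split $f=\sum a_Jh_J\in H^p_n$ as $f_0+\dots+f_k$
according to $i$. Let $G_i$ be the function that Lemma~\ref{atoms} attaches
to $f_i$ and the sets $B_J$. Then
$$
\Big\|\sum a_Jh_{\sigma(J)}\Big\|^p=|Q_0|\sum_i\int G_i^p,
\qquad
\frac{\|f_i\|^p}{C4^k}\le\int G_i^p\le\|f_i\|^p .
$$
Since $\|f\|^p\le\sum\|f_i\|^p\le(k+1)\|f\|^p$, we can take
$\cF_n=\sigma(\cD_n)$.
\end{proof}

\paragraph{The Paving Theorem.}
Marcus, Spielman and Srivastava \cite{MSS} proved that for every $\eta>0$
there is $r$ with the following property. The index set of any finite
self-adjoint matrix $B$ with zero diagonal splits into $r$ parts, on each of
which the compression of $B$ has norm at most $\eta\|B\|$. By compactness
the same holds for bounded infinite matrices.

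Let $R$ be bounded for the norm $\|\cdot\|_2$, and let $\eta>0$. Apply the
theorem to the real and imaginary parts of $R$ minus its diagonal, and
refine the partition according to the diagonal entries. This gives a finite
partition of $\cD$ and, for each member $\cA$, a scalar $\lambda$ with
\begin{equation}\label{paving}
\|P_\cA(R-\lambda\Id)P_\cA f\|_2\le\eta\|f\|_2\qquad\text{for all }f.
\end{equation}

\section{Factorization on $\ell^\infty(H^p(\bT))$, $0<p\le1$}

This section contains the proof of the main result.

\begin{theor}\label{main}
Let $0<p\le1$. For every bounded operator $T$ on $\ell^\infty(H^p(\bT))$
there are bounded operators $E$ and $P$ such that the diagram
\begin{equation}\label{diagram}
\begin{array}{ccc}
\ell^\infty(H^p(\bT))&\stackrel{\Id}{\longrightarrow}&\ell^\infty(H^p(\bT))\\
E\downarrow&&\uparrow P\\
\ell^\infty(H^p(\bT))&\stackrel{H}{\longrightarrow}&\ell^\infty(H^p(\bT))
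\end{array}
\end{equation}
commutes for $H=T$ or for $H=\Id-T$. In particular,
$\ell^\infty(H^p(\bT))$ is primary.
\end{theor}

We may work in $Z$, where we prove more: every operator is almost scalar on
a copy of $Z$ obtained by deleting Haar coefficients.

\begin{theor}\label{scalar}
Let $T$ be bounded on $Z$ and let $\e>0$. There are $\lambda\in\bC$ and
finite collections $\cB_m\subseteq\cD$ such that the projection
$\Pi x=(P_{\cB_m}x_m)_m$ has range isomorphic to $Z$ and
$$
\|\Pi(T-\lambda\Id)\Pi\|\le\e .
$$
\end{theor}

We begin by removing the interaction between different coordinates. The use
of cotype for this purpose is as in \cite{Ac}. The selection follows
J.~Kupka's proof \cite{Ku} of Rosenthal's disjointification lemma.

\begin{prop}\label{diag}
Let $T$ be bounded on $Z$ and let $\e>0$. There is an infinite set
$\Lambda\subseteq\bN$ such that
$$
\|(T\Pi_{\Lambda\setminus\{m\}}x)_m\|\le\e\|x\|,
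\qquad m\in\Lambda,\ x\in Z.
$$
\end{prop}

\begin{proof}
Put $\nu_m(\Gamma)=\sup\{\|(T\Pi_\Gamma x)_m\|:\|x\|\le1\}$. This increases
with $\Gamma$. By \eqref{cotype},
$\sum_j\nu_m(\Gamma_j)^2\le C\|T\|^2$ for disjoint sets $\Gamma_j$.

Suppose the proposition fails. Split $\Lambda_0=\bN$ into infinitely many
infinite sets $\Gamma_i$, and choose $m_i\in\Gamma_i$ with
$\nu_{m_i}(\Gamma_i\setminus\{m_i\})>\e$. For $\Lambda_1=\{m_i:i\in\bN\}$ we
get $\nu_m(\Lambda_0\setminus\Lambda_1)>\e$ for all $m\in\Lambda_1$. Repeat
this inside $\Lambda_1$, and so on. For $m\in\Lambda_N$ we then have
$\nu_m(\Lambda_{j-1}\setminus\Lambda_j)>\e$ for $1\le j\le N$. This is
impossible when $N$ is large.
\end{proof}

The next theorem replaces the finite dimensional step of the localization
method. Its constant $K$ depends on the operator, but not on $n$.

\begin{theor}\label{local}
Let $T$ be an operator on $H^p$ with $\|T\|\le1$, and let $\e>0$. There are
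$\lambda\in\bC$, $K<\infty$ and finite collections $\cF_n\subseteq\cD$ such
that, for every $n$, the space $H^p[\cF_n]$ is $K$-isomorphic to $H^p_n$ and
$$
\|P_{\cF_n}(T-\lambda\Id)P_{\cF_n}\|<\e .
$$
\end{theor}

\paragraph{Minimal Sets of Operators.}
Let $\fB$ be the set of operators on $H^p$ of norm at most one, with the
topology of convergence of all matrix entries $e_J^*(Te_I)$. For a finite
Haar sum $f$ we have $\|Tf\|=\sup_n\|P_{\cD_n}Tf\|$, and each term of the
supremum depends continuously on finitely many entries. It follows that
$T\mapsto\|Tf\|$ is lower semicontinuous and that $\fB$ is compact and
metrizable. For $I\in\cD$ put
$$
T^I=W_I^{-1}P_ITW_I .
$$
The maps $T\mapsto T^I$ are continuous on $\fB$, and $(T^I)^J=T^{IJ}$. A
subset of $\fB$ is \emph{invariant} if all these maps send it into itself.
By Zorn's lemma, each nonempty closed invariant set contains a minimal one.
In the next three statements $\fM$ is such a minimal set and $R\in\fM$.

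\begin{lemma}\label{return}
If $\fU\subseteq\fM$ is nonempty and relatively open, then
$\{I:R^I\in\fU\}$ is syndetic.
\end{lemma}

\begin{proof}
The set of $T\in\fM$ with $T^J\notin\fU$ for all $J$ is closed, invariant
and disjoint from $\fU$. So it is empty. By compactness there is $k$ such
that each $T\in\fM$ satisfies $T^J\in\fU$ for some $J\in\cD_k$. Apply this
to $T=R^I$.
\end{proof}

\begin{prop}\label{ltwo}
We have $\|Rf\|_2\le C\|f\|_2$ for all finite Haar sums $f$.
\end{prop}

\begin{proof}
Let $f\in H^p_n$ with $\|f\|_2=1$, and put $\beta=\|P_{\cD_n}Rf\|_2$. Since
$n$ can be taken arbitrarily large, it suffices to prove $\beta\le C$.
Assume $\beta>0$. By Lemma~\ref{return},
$$
\cG=\{I:\|P_{\cD_n}R^If\|_2>\beta/2\}
$$
is syndetic. By Lebesgue's density theorem, each dyadic interval is
partitioned, up to a null set, by the maximal members of $\cG$ inside it.
Let $\cG_1$ be this partition of $[0,1)$. Given $\cG_j$, cut each of its
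members into $2^{n+1}$ equal intervals and partition each of these in the
same way. Call the result $\cG_{j+1}$. For $I\in\bigcup_j\cG_j$ put
$$
f_I=|I|^{1/p}W_If,\qquad
g_I=P_{I\cD_n}Rf_I=|I|^{1/p}W_IP_{\cD_n}R^If ,
$$
and let $X_j=\sum_{I\in\cG_j}S(g_I)^2$.

The $f_I$ have disjoint Haar supports, and $\|f_I\|_2^2=|I|$. By
\eqref{holder}, a finite sum $\sum\pm f_I$ over members of
$\cG_1\cup\dots\cup\cG_N$ has norm at most $\sqrt N$. Apply \eqref{khin} to
the vectors $Rf_I$, and use $S(g_I)\le S(Rf_I)$ and monotone convergence.
This gives
\begin{equation}\label{average}
\int\Big(\frac1N\sum_{j=1}^NX_j\Big)^{p/2}\le C .
\end{equation}

Since $\|R^If\|\le1$, we have $0\le X_j\le(n+1)2^{2n/p}$. Moreover $X_j$ is
constant on each member of $\cG_{j+1}$. Let $Y_j$ be the conditional
expectation of $X_j$ with respect to the partition $\cG_j$. The functions
$X_j-Y_j$ are uniformly bounded and orthogonal, so their averages tend to
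zero in $L^2$. By the definition of $\cG$ we have $Y_j\ge\beta^2/4$. Letting
$N\to\infty$ in \eqref{average} gives $(\beta/2)^p\le C$.
\end{proof}

An $L^2$ estimate controls the image of an atom only near the interval
carrying the atom. The next proposition controls the rest. Its proof, a
perturbation of an almost extremal atom, is in the spirit of Maurey's change
of density arguments \cite{Ma1}.

\begin{prop}\label{near}
For every $\eta>0$ there are $Q\in\cD$ and a syndetic collection $\cG$ such
that
$$
\|Rb-P_IRb\|\le\eta
$$
whenever $I\in\cG$ and $b$ is an atom on $IQ$.
\end{prop}

\begin{proof}
Let $\Phi\le1$ be the supremum of $\|Ta\|^p$ over all $T\in\fM$ and all
atoms $a$. Fix $0<u<1$. Choose $Q$ and an atom $a$ on $Q$ for which the
relatively open set
$$
\fU=\{T\in\fM:\|Ta\|^p>\Phi-u^2\}
$$
is nonempty. By Lemma~\ref{return}, $\cG=\{I:R^I\in\fU\}$ is syndetic. Let
$I\in\cG$. Then $a_I=W_Ia$ is an atom on $IQ$, and
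$$
\int_IS(Ra_I)^p\ge\|P_IRa_I\|^p=\|R^Ia\|^p>\Phi-u^2 .
$$

Let $b$ be any atom on $IQ$, and let $\zeta$ be uniformly distributed on
$\bT$. Vectors $x,y$ in a Hilbert space satisfy
$\bE|x+\zeta y|^p\ge\max(|x|,|y|)^p$, by the subharmonicity of
$z\mapsto|\langle x+zy,x\rangle|^p$ and by symmetry. We use this at each
point of $[0,1)$, keeping the first vector on $I$ and the second off $I$:
$$
\bE\|R(a_I+u\zeta b)\|^p\ge\Phi-u^2+u^p\int_{[0,1)\setminus I}S(Rb)^p .
$$
On the other hand, $a_I+u\zeta b$ is a multiple of an atom on $IQ$. The
definition of $\Phi$ and Jensen's inequality give
$$
\bE\|R(a_I+u\zeta b)\|^p
\le\Phi\Big(|IQ|^{2/p-1}\,\bE\|a_I+u\zeta b\|_2^2\Big)^{p/2}
\le\Phi(1+u^2)^{p/2}\le\Phi+u^2 .
$$
Comparing the two estimates, we find
$$
\int_{[0,1)\setminus I}S(Rb)^p\le2u^{2-p}.
$$
Put $g=Rb-P_IRb$. If $I=[0,1)$, then $g=0$. Otherwise, only intervals
strictly containing $I$ contribute to $S(g)$ on $I$, and these also contain
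the dyadic sibling $I'$ of $I$. Hence $\int_IS(g)^p\le\int_{I'}S(g)^p$. As
$S(g)\le S(Rb)$, we get $\|g\|^p\le4u^{2-p}$. It remains to choose $u$ small.
\end{proof}

\paragraph{Proof of Theorem \ref{local}.}
The closure of $\{T^I:I\in\cD\}$ is invariant. Choose a minimal set $\fM$
in it, and $R\in\fM$. Given $\eta>0$, take $Q$ and $\cG$ from
Proposition~\ref{near}. The collection $\cE=\{IQ:I\in\cG\}$ is syndetic.

By Proposition~\ref{ltwo} we may apply \eqref{paving} to $R$, with
$\eta|Q|^{1/p-1/2}$ in place of $\eta$. Lemma~\ref{synd}(1) then gives a
piecewise syndetic $\cA\subseteq\cE$ and a scalar $\lambda$ such that
$D=P_\cA(R-\lambda\Id)P_\cA$ satisfies
$$
\|Df\|_2\le\eta|Q|^{1/p-1/2}\|f\|_2 .
$$
Let $b\in H^p[\cA]$ be an atom on an interval of $\cA$. This interval is
$IQ$ for some $I\in\cG$. By \eqref{holder},
$$
\|P_IDb\|\le\eta\,|IQ|^{1/p-1/2}\|b\|_2\le\eta .
$$
Since $b=P_Ib$, Proposition~\ref{near} gives
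$$
\|Db-P_IDb\|=\|P_\cA(Rb-P_IRb)\|\le\eta .
$$
So $\|Db\|^p\le2\eta^p$. Lemma~\ref{atoms}, with $B_I=I$, decomposes each
finite sum in $H^p[\cA]$ into atoms of exactly this kind. Therefore
$\|D\|\le C\eta$, which is less than $\e$ if $\eta$ is small.

Take $K$ and $\cF_n'\subseteq\cA$ from Lemma~\ref{synd}(2). The condition
$\|P_{\cF_n'}(R-\lambda\Id)P_{\cF_n'}\|<\e$ is open in $\fB$. Hence it holds
with some $T^{I_n}$ in place of $R$. The collections $\cF_n=I_n\cF_n'$ have
the required properties. \qed

\paragraph{Proof of Theorem \ref{scalar}.}
By scaling we may assume $\|T\|\le1$. Take $\Lambda$ from
Proposition~\ref{diag}. Let $T_m\in\fB$ be the compression of $T$ to the
$m$-th coordinate. Passing to an infinite subset of $\Lambda$, we may assume
that $(T_m)_{m\in\Lambda}$ converges in $\fB$. Apply Theorem~\ref{local} to
the limit, obtaining $\lambda$, $K$ and $(\cF_n)$. Since each $\cF_n$ is
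finite, there are $m_1<m_2<\dots$ in $\Lambda$ with
$$
\|P_{\cF_n}(T_{m_n}-\lambda\Id)P_{\cF_n}\|<\e .
$$
Put $\cB_{m_n}=\cF_n$, and $\cB_m=\emptyset$ for all other $m$. As $K$ does
not depend on $n$, \eqref{sum} shows that the range of $\Pi$ is isomorphic
to $Z$. For $x=\Pi x$, the coordinate $m_n$ of $\Pi(T-\lambda\Id)x$ equals
$$
P_{\cF_n}(T_{m_n}-\lambda\Id)x_{m_n}
+P_{\cF_n}(T\Pi_{\Lambda\setminus\{m_n\}}x)_{m_n}.
$$
Thus $\|\Pi(T-\lambda\Id)\Pi\|\le2^{1/p}\e$. This suffices, since $\e$ is
arbitrary. \qed

\paragraph{Proof of Theorem \ref{main}.}
Transfer $T$ to $Z$ and apply Theorem~\ref{scalar} with $\e=1/4$. Let $E$ be
an isomorphism of $Z$ onto $Y=\Pi Z$. Put $H=T$ if $|\lambda|\ge1/2$, and
$H=\Id-T$ otherwise. Then $\Pi H|_Y$ is within $1/4$ of a scalar of modulus
at least $1/2$. It is invertible by the Neumann series, which converges
because $\|\cdot\|^p$ is subadditive. With $P=E^{-1}(\Pi H|_Y)^{-1}\Pi$ we
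have $PHE=\Id$.

If $T$ is a projection, then $HZ$ is complemented in $Z$ and contains a
complemented copy of $Z$. Hence $HZ\cong Z$. \qed

\section{The Factorization Constant for $0<p<1$}

From now on $p<1$. We show that neither the uniform constant of \cite{Mu3}
nor the primarity of the summand extends to this range.

\begin{theor}\label{sharp}
Let $0<p<1$.
\begin{enumerate}
\item For every $K$ there is a projection $T$ on $\ell^\infty(H^p(\bT))$,
with $\|T\|\le C$, such that every factorization \eqref{diagram} through $T$
or $\Id-T$ has $\|E\|\cdot\|P\|>K$. On $Z$ one can take $\|T\|=1$.
\item The space $H^p(\bT)$ is the direct sum of two closed subspaces,
neither of which contains a complemented copy of $H^p(\bT)$.
\end{enumerate}
\end{theor}

For $A\subseteq\bN_0=\{0,1,\dots\}$ put $Y_A=H^p[\{I:\ell(I)\in A\}]$. A
\emph{translate} of $A$ is a set $A-s$ with $s\in\bZ$. Theorem~\ref{sharp}
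will follow from an arithmetic condition on $A$.

\begin{theor}\label{cover}
\begin{enumerate}
\item For $K\ge1$ there is $M=M(p,K)$ with the following property. If
$U:H^p_n\to\ell^\infty(Y_A)$ and $V:\ell^\infty(Y_A)\to H^p_n$ satisfy
$VU=\Id$ and $\|U\|\cdot\|V\|\le K$, then $M$ translates of $A$ cover
$\{0,\dots,n\}$.
\item If $Y_A$ contains a complemented copy of $H^p$, then finitely many
translates of $A$ cover $\bN_0$.
\end{enumerate}
\end{theor}

The proof needs two lemmas. The first will produce a map of dyadic intervals
from a factorization. The second shows that such a map uses few shifts of
level along a typical branch.

\begin{lemma}\label{split}
For $\e>0$ there are $d,d'\in\bN$ such that every $f\in H^p$ with
$\|f\|\le1$ can be written as
$$
f=\sum_{i=1}^dy_i+\sum_{i=1}^{d'}z_i .
$$
Here each $y_i$ is zero or a single term $e_J^*(f)e_J$, and each $z_i$ has
the form $P_\cB f$ and satisfies $\|z_i\|\le\e/d'$.
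\end{lemma}

\begin{proof}
Fix $0<\gamma<1$. Remove a tail $w$ of the Haar series with
$\|w\|^p\le\gamma$. By Lemma~\ref{atoms} the rest is $\sum c_jb_j$, with
$b_j$ an atom on $Q_j$ and $\sum c_j^p\le C_0=C_0(p)$. Choose $k$ with
$C_02^{-k(1-p/2)}\le\gamma$.

At most $C_0/\gamma$ indices satisfy $c_j^p>\gamma$. For each of them, split
$c_jb_j$ into its fewer than $2^k$ terms on intervals longer than
$2^{-k}|Q_j|$, and the pieces $c_jP_Jb_j$ with $J\subseteq Q_j$,
$|J|=2^{-k}|Q_j|$. By \eqref{holder} and H\"older's inequality,
$$
\|P_Jb_j\|^p\le2^{-k(1-p/2)},\qquad\sum_J\|P_Jb_j\|^p\le1 .
$$
Thus $f$ consists of at most $d=\lceil2^kC_0/\gamma\rceil$ single terms and
finitely many disjoint pieces $w_i$ with $\|w_i\|^p\le\gamma$ and
$\sum\|w_i\|^p\le C_0+1$. Collect the $w_i$ greedily into at most
$d'=\lfloor(C_0+2)/\gamma\rfloor$ groups, each with
$\sum\|w_i\|^p\le2\gamma$. Since $p<1$, we have $d'(2\gamma)^{1/p}\le\e$
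when $\gamma$ is small.
\end{proof}

\begin{lemma}\label{shifts}
Let $\cF\subseteq\cD$ and $\tau:\cF\to\cD$. For finitely supported
$c=(c_I)_{I\in\cF}$ put
$$
\|c\|_\tau^p=\int\Big(\sum|c_I|^2S(e_{\tau(I)})^2\Big)^{p/2},
$$
and assume that always
\begin{equation}\label{equiv}
L^{-1}\Big\|\sum c_Ie_I\Big\|\le\|c\|_\tau\le L\Big\|\sum c_Ie_I\Big\| .
\end{equation}
Let $N(t)$ be the number of distinct values of $\ell(\tau(I))-\ell(I)$ over
the intervals $I\in\cF$ containing $t$. Then $\int N$ is bounded by a
constant depending only on $p$ and $L$.
\end{lemma}

\begin{proof}
By monotone convergence we may assume that $\cF$ is finite. For $s\in\bZ$
let $\cF_s$ consist of the maximal intervals among those $I\in\cF$ with
$\ell(\tau(I))-\ell(I)=s$. Put
$$
m_s=\sum_{I\in\cF_s}|I|,\qquad
\varphi_s=2^{s/p}\Big(\sum_{I\in\cF_s}1_{\tau(I)}\Big)^{1/2},\qquad
\Omega_s=\{\varphi_s>0\}.
$$
Then $N=\sum_s\sum_{I\in\cF_s}1_I$. Apply the left half of \eqref{equiv}
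with $c_I=|I|^{1/p}$ for $I\in\cF_s$, and then H\"older's inequality:
$$
L^{-p}m_s\le\int\varphi_s^p\le(2^s|\Omega_s|)^{1-p/2}m_s^{p/2}.
$$
Hence $m_s\le L'2^s|\Omega_s|$, where $L'=L^{2p/(2-p)}$. Next,
$$
\sum_s2^s1_{\Omega_s}\le2\max_s2^s1_{\Omega_s}
\le2\Big(\sum_s\varphi_s^2\Big)^{p/2}.
$$
The right half of \eqref{equiv}, with $c_I=|I|^{1/p}$ on $\bigcup_s\cF_s$,
now yields
$$
\int N=\sum_sm_s\le2L'L^p\int N^{p/2}\le2L'L^p\Big(\int N\Big)^{p/2}.
$$
This bounds $\int N$.
\end{proof}

\paragraph{Proof of Theorem \ref{cover}.}
We first prove (1), assuming $\|U\|\le1$ and $\|V\|\le K$.

\emph{Step 1. Large coefficients.} Fix $I\in\cD_n$. Apply Lemma~\ref{split},
with $\e=1/(2K)$, to every coordinate of $Ue_I$. This gives
$Ue_I=\sum_{i\le d}y_i+\sum_{i\le d'}z_i$ in $\ell^\infty(Y_A)$, with
$\sum|e_I^*(Vz_i)|\le1/2$. As $e_I^*(VUe_I)=1$, some $y_i$ satisfies
$|e_I^*(Vy_i)|\ge1/(2d)$. Replace by zero those coordinates of $y_i$ whose
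norm is less than $\delta=1/(4dK)$. We obtain $x_I=(x_{I,m})_m$ with
\begin{equation}\label{large}
|e_I^*(Vx_I)|\ge\delta .
\end{equation}
Each nonzero $x_{I,m}$ is a single term of the Haar series of $(Ue_I)_m$,
with norm in $[\delta,1]$. Denote its interval by $\tau_m(I)$. Then
$\ell(\tau_m(I))\in A$.

\emph{Step 2. Reduction to boundedly many coordinates.} The functions
$c\mapsto\|\sum_Ic_Ix_{I,m}\|^p$, $m\in\bN$, are uniformly bounded and
equicontinuous on the unit ball of $\ell^\infty(\cD_n)$. By the
Arzel\`a--Ascoli theorem, $\bN$ splits into finitely many classes $\Gamma$
such that, for $m,m'$ in the same class and all $c$,
\begin{equation}\label{class}
\Big\|\sum c_Ix_{I,m'}\Big\|^p
\le\Big\|\sum c_Ix_{I,m}\Big\|^p+\frac{\delta^p}2\max|c_I|^p .
\end{equation}
In particular $x_{I,m'}\ne0$ implies $x_{I,m}\ne0$. Put
$\mu_I(\Gamma)=|e_I^*(V\Pi_\Gamma x_I)|$. By \eqref{large},
$\sum_\Gamma\mu_I(\Gamma)\ge\delta$.

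Suppose that each class is assigned to at most one interval. Let $\alpha_I$
be the sum of $\mu_I(\Gamma)$ over the classes assigned to $I$. Adding the
corresponding vectors $\Pi_\Gamma x_I$ with suitable unimodular factors, we
get $w_I$ with $e_I^*(Vw_I)=\alpha_I$. The $w_I$ occupy disjoint sets of
coordinates, so $\|\sum\pm w_I\|\le1$. Applying \eqref{khin} to the vectors
$Vw_I$ gives $\|\sum\alpha_Ie_I\|^p\le CK^p$. By \eqref{count} there is
$C_1=C_1(p,K)$ such that, for every assignment and every $\theta>0$,
\begin{equation}\label{weak}
\#\{I:\alpha_I\ge\theta\}\le C_1\theta^{-p}.
\end{equation}
Since $p<1$, we can choose $q\in\bN$, depending only on $p$ and $K$, with
$$
q>C_1\theta^{-p}\qquad\text{for}\qquad\theta=\frac\delta{2q}.
$$
Call $I$ \emph{good} if $\mu_I(\Gamma)\ge\theta$ for some class, and fix one
such class $\Gamma(I)$. Call the other intervals \emph{bad}.

Fewer than $q$ classes occur as $\Gamma(I)$. To see this, assign each such
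class to one interval that chose it, and use \eqref{weak}.

There are also fewer than $q$ bad intervals. Otherwise let $q$ of them pick
classes in cyclic order until none is left, each $I$ taking a remaining
class on which $\mu_I$ is largest. Measured by $\mu_I$, each pick of $I$ is
at least as large as any later pick. Fewer than $q$ picks are made before
the first turn of $I$, and each of these has $\mu_I$-value less than $\theta$.
Thus $\delta\le q\alpha_I+q\theta$. So $\alpha_I\ge\theta$ for all $q$
intervals, contradicting \eqref{weak}.

\emph{Step 3. Equivalence.} Fix a class $\Gamma$ and $m\in\Gamma$. Let
$\cF_\Gamma$ consist of the good $I$ with $\Gamma(I)=\Gamma$. For these $I$
we have $\Pi_\Gamma x_I\ne0$, hence $x_{I,m}\ne0$. So $\tau=\tau_m$ is
defined on $\cF_\Gamma$. Let $c$ be supported on $\cF_\Gamma$. By
\eqref{khin},
$$
\delta^p\|c\|_\tau^p\le C\,\bE\Big\|\sum r_Ic_I(Ue_I)_m\Big\|^p
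\le C\Big\|\sum c_Ie_I\Big\|^p .
$$
In the other direction, \eqref{khin}, \eqref{class} and the inequality
$\max|c_I|\le\|c\|_\tau$ give
\begin{align*}
\theta^p\Big\|\sum c_Ie_I\Big\|^p
&\le C\,\bE\Big\|\sum r_Ic_IV\Pi_\Gamma x_I\Big\|^p\\
&\le CK^p\Big(\bE\Big\|\sum r_Ic_Ix_{I,m}\Big\|^p+\max|c_I|^p\Big)
\le2CK^p\|c\|_\tau^p .
\end{align*}
So \eqref{equiv} holds on $\cF_\Gamma$ with $L=L(p,K)$.

\emph{Step 4. Covering.} Apply Lemma~\ref{shifts} to each of the fewer than
$q$ nonempty collections $\cF_\Gamma$, and add the resulting functions $N$.
At some point $t$ the sum is at most a constant $M_0(p,K)$. Each
$j\in\{0,\dots,n\}$ is the level of an interval $I$ containing $t$. If $I$
is good, then $j\in A-s$, where $s=\ell(\tau(I))-\ell(I)$ is one of at most
$M_0$ numbers. Each bad interval costs one further translate, since $A$ is
nonempty. This proves (1) with $M=\lceil M_0\rceil+q$.

For (2) we have $U:H^p\to Y_A$ and $V:Y_A\to H^p$ with $VU=\Id$. There is
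now a single coordinate, so Step~2 is not needed. Step~1 defines $\tau$ on
all of $\cD$. The estimates of Step~3, with $\theta=\delta$, give
\eqref{equiv} for $\cF=\cD$. By Lemma~\ref{shifts} there is $t$ with
$N(t)<\infty$, and $N(t)$ translates of $A$ cover $\bN_0$. \qed

\paragraph{Proof of Theorem \ref{sharp}.}
It suffices to work in the dyadic spaces.

(1) Let $K\ge1$ and take $M$ from Theorem~\ref{cover}. Let $B$ be a
uniformly random subset of $\bZ/n\bZ$. Fix a nonempty set $\Sigma$ of at
most $M$ residues. We can greedily choose at least $n/M^2$ residues $j$ for
which the sets $j+\Sigma$ are disjoint. The probability that all of these
sets meet $B$ is at most $(1-2^{-M})^{n/M^2}$. The same bound holds for the
complement of $B$. There are at most $n^M$ choices of $\Sigma$, and
$$
2n^M(1-2^{-M})^{n/M^2}<1
$$
for large $n$. So for some $n$ and $B$, neither $B$ nor its complement
covers $\bZ/n\bZ$ with $M$ translates.

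Let $A=\{j\in\bN_0:j\bmod n\in B\}$, and let $T$ be the natural projection
of $Z$ onto $\ell^\infty(Y_A)$. Both $T$ and $\Id-T$ have norm one. Suppose
that $\Id_Z=PHE$ with $\|E\|\cdot\|P\|\le K$. Since $H^p_n$ is contractively
complemented in $Z$, Theorem~\ref{cover}(1) applies to $A$ or to
$\bN_0\setminus A$. This contradicts the choice of $B$.

(2) Choose $A$ so that both $A$ and $\bN_0\setminus A$ contain arbitrarily
long intervals of integers. Neither set covers $\bN_0$ with finitely many
translates. Apply Theorem~\ref{cover}(2) to the two summands of
$H^p=Y_A\oplus Y_{\bN_0\setminus A}$. \qed

\medskip
The set $A$ constructed in (1) also disproves the finite dimensional
statement in the Introduction. Let $T$ be the projection of $H^p_N$ onto the
levels in $A$. By Theorem~\ref{cover}(1), the identity of $H^p_n$ factors
through neither $T$ nor $\Id-T$ with constant $K$, however large $N$ is.

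\paragraph{Appendix: The spaces $\ell^\infty(L^p)$, $0<p<1$.}
For Lebesgue spaces the constant remains uniform. This is a short
consequence of Proposition~\ref{diag} and a theorem of N.~J.~Kalton.

\begin{theor}
Let $0<p<1$. Every bounded operator $T$ on $\ell^\infty(L^p[0,1])$ admits a
factorization \eqref{fact} with $\|E\|\cdot\|P\|\le3$.
\end{theor}

\begin{proof}
By \cite{Ka}, a bounded operator $R$ on $L^p$ has the form
$Rf(t)=\sum_ja_j(t)f(\sigma_j(t))$. Here the $a_j$ are Borel functions, the
$\sigma_j$ are Borel self-maps of $[0,1]$, and the measure
$B\mapsto\sum_j\int_{\sigma_j^{-1}(B)}|a_j|^p$ has bounded density. Let $w_n$ be the
density obtained when the $j$-th integral is restricted to
$\{t:0<|\sigma_j(t)-t|<1/n\}$. Then $\int w_n\to0$. Put
$a(t)=\sum_{j:\sigma_j(t)=t}a_j(t)$.

Given $\e>0$, we can find $n$, a scalar $\lambda$, and a set $B$ of positive
measure and diameter less than $1/n$ on which $w_n\le\e^p$ and
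$|a-\lambda|\le\e$. For $f\in L^p(B)$,
$$
\int_B|Rf-\lambda f|^p\le\int_B(|a-\lambda|^p+w_n)|f|^p\le2\e^p\int|f|^p .
$$

The proof of Proposition~\ref{diag} uses only \eqref{cotype}, which holds in
$L^p$. Take $\Lambda$ from it, and choose $B_m$ and $\lambda_m$ as above for
the compression of $T$ to each coordinate $m\in\Lambda$. Passing to an
infinite subset, and replacing $T$ by $\Id-T$ if necessary, we may assume
that all $|\lambda_m|\ge1/2$. The space
$(\sum_{m\in\Lambda}L^p(B_m))_\infty$ is a contractively complemented
isometric copy of $\ell^\infty(L^p)$. The compression of $T$ to it is within
$3^{1/p}\e$ of multiplication by $(\lambda_m)$. For small $\e$ it therefore
has an inverse of norm at most $3$.
\end{proof}

\end{document}
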